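\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\eps{{\varepsilon}}
\def\R{\mathbb{R}}
\def\rP{\mathrm{P}}
\def\rQ{\mathrm{Q}}
\def\rE{\mathrm{E}}
\def\cF{\mathcal{F}}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}
\def\tr{\mathop{\rm tr}}

\begin{document}

\title{The Outgoing Velocity of a Particle\\ in a Random Force Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dolgopyat and Koralov proved that a fast particle in an isotropic
non-potential Poisson force field in $\R^d$, $d\geq4$, escapes to infinity
with probability close to one, and that its rescaled velocity converges to a
self-similar diffusion. We give a short self-contained proof of their theorem.
\end{abstract}

\section{Introduction}

Consider a particle whose position $X(t)$ and velocity $V(t)=\dot X(t)$ obey
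\begin{equation}\label{newton}
\ddot X(t)=F(X(t)),\qquad X(0)=0,\quad V(0)=v_0,
\end{equation}
where $F$ is a sum of random compactly supported vector fields (scatterers)
centered at Poisson points in $\R^d$. At a large speed $|v|$ the particle
meets about $|v|$ scatterers per unit time, and each of them changes the
velocity by about $1/|v|$. One therefore expects $V$ to diffuse on the time
scale $|v|^3$ and, if the force is not a gradient, to grow like $t^{1/3}$.

Diffusion limits on the scale $|v_0|^3$, with $|v_0|\to\infty$, go back to
Kesten and Papanicolaou \cite{KP} for $d\geq3$ and to D\"urr, Goldstein and
Lebowitz \cite{DGL} for potential forces in the plane. Komorowski and Ryzhik
\cite{KR} reached polynomially longer times for potential forces. In
\cite{DK}, Dolgopyat and Koralov treated the whole time axis, with $v_0$ large
but fixed and $d\geq4$. Their result is Theorem~\ref{main} below.

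The proof in \cite{DK} is the only one we know of. It uses two auxiliary
dynamics, in which the field is resampled when the particle is far from all
the scatterers, and a delicate geometric estimate on the resampling times. The
theorem of \cite{KP}, adapted to these dynamics, is used to compare the
logarithm of the speed with a biased random walk. (Soret and De Bi\`evre
\cite{SD} later applied this comparison to a Markov chain model without
recollisions.) Self-intersections are excluded by a rotation argument for
$d\geq5$, and an additional argument is needed for $d=4$.

We work with the original dynamics and change the observable instead. Let
$W(t)$ be the velocity with which the particle would fly away if all the
scatterers except those it touches at time $t$ were removed. This
\emph{outgoing velocity} is within distance one of $V(t)$, and it changes only
when a new scatterer is met. The sign of the new scatterer is independent of
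the past, so one second order expansion gives the mean and the covariance of
the jump, however the scatterers overlap. The rest is done with explicit test
functions. The powers $|v|^3$ and $|v|^{-1/2}$ control the speed, while an
exponential and a Gaussian exclude self-intersections for all $d\geq4$ at
once. There is no resampling, no comparison with a random walk, and no appeal
to an averaging theorem. We quote only textbook facts about Poisson processes,
martingales and diffusions.

Several ingredients have precedents. The plan of bounding the speed by powers
of $t$ and then excluding returns is that of \cite{DK}. Stopping before a near
self-intersection and identifying the limit by a martingale problem comes from
\cite{KP,DGL}. Scatterers are viewed as a compensated point process seen from
the particle in \cite{DGL,K}; see also the exploration process of \cite{LT}.
High velocity expansions for an isolated scatterer appear in \cite{ADLP}, and
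the dynamics with and without one background particle are compared in
\cite{BL}. The difference $W-V$ plays the role of a corrector in the sense of
\cite{PSV}. Powers were used as Lyapunov functions by Lamperti \cite{La}, and
self-similar supersolutions were used to bound small ball probabilities of
martingales by Armstrong and Zeitouni \cite{AZ}.

\section{The Force Field}\label{field}

Our assumptions are those of \cite{DK}. Write $B_\rho(x)$ for the closed ball
of radius $\rho$ about $x$. Fix $R,m>0$ and a probability measure $\mu$ on the
smooth maps $f:\R^d\to\R^d$ which vanish outside $B_R(0)$ and have
$\|f\|_{C^2}\leq m$. The measure is invariant under $f\mapsto-f$ (symmetry)
and under $f\mapsto O^{-1}f(O\,\cdot)$ for each orthogonal matrix $O$
(isotropy). Let $\Pi=\{(r_i,f_i)\}$ be a Poisson process with intensity
$dr\,d\mu(f)$, and put
\[
F(x)=\sum_i f_i(x-r_i).
\]
By the Borel--Cantelli lemma, $F$ almost surely grows at most linearly, so
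(\ref{newton}) has a unique global solution.

The covariance of the field is
\[
\cR_{ij}(x)=\rE\big(F^i(0)F^j(x)\big)=\iint f^i(y)f^j(y+x)\,dy\,d\mu(f).
\]
Isotropy gives $\cR(Ox)=O\cR(x)O^{-1}$; in particular, $\cR$ is even. For
$v\neq0$ set
\begin{equation}\label{ab}
a(v)=\int_{\R}\cR(tv)\,dt,\qquad
b_i(v)=\frac12\sum_j\partial_ja_{ji}(v)
=\sum_j\int_0^\infty t\,(\partial_j\cR_{ji})(tv)\,dt .
\end{equation}
These functions are homogeneous of degrees $-1$ and $-2$. For a unit vector
$e$,
\begin{equation}\label{xray}
a(e)=\int\!\!\int_{e^\perp}\Big(\int_\R f(se-y)\,ds\Big)^{\otimes2}dy\,d\mu(f)
=\sigma^2\,e\otimes e+\lambda^2(I-e\otimes e),
\end{equation}
where, by isotropy, $\sigma,\lambda\geq0$ do not depend on $e$. We assume that
\begin{equation}\label{nondeg}
\sigma^2=\int_\R\rE\big(F^1(0)F^1(te_1)\big)\,dt>0 .
\end{equation}
If $d\geq3$, this forces $\lambda>0$. Indeed, suppose that $\lambda=0$. Given
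$k,k'\in\R^d$, choose $e$ orthogonal to both. By (\ref{xray}), for
$\mu$-almost every $f$ the function $k'\cdot f$ has zero integral along the
lines parallel to $e$, so its Fourier transform vanishes at $k$. As $k$ and
$k'$ are arbitrary, $f=0$ almost surely, contrary to (\ref{nondeg}). Thus
$a(v)$ is positive definite.

\section{Formulation of the Main Result}

The limiting process solves
\begin{equation}\label{sde}
d\overline V(t)=a(\overline V(t))^{1/2}\,d\mathcal B_t+b(\overline V(t))\,dt,
\end{equation}
where $\mathcal B$ is a Brownian motion in $\R^d$. Explicitly,
\[
a(v)^{1/2}=\frac{1}{\sqrt{|v|}}\Big(\lambda I+(\sigma-\lambda)
\frac{v\otimes v}{|v|^2}\Big),\qquad
b(v)=\frac{\big((d-2)\sigma^2-(d-1)\lambda^2\big)v}{2|v|^3}.
\]
The generator $L=\frac12\sum_{i,j}\partial_ia_{ij}\partial_j$ satisfies
\begin{equation}\label{powers}
L|v|^p=\frac{\sigma^2}{2}\,p\,(p+d-3)\,|v|^{p-3}.
\end{equation}
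For $d\geq4$, a solution with $\overline V(0)\neq0$ neither explodes nor hits
the origin, and its law has a weak limit as $\overline V(0)\to0$. (The reasons
are recalled in the Appendix.) As in \cite{DK}, this limit is called the
solution starting at the origin.

\begin{theorem}[Dolgopyat and Koralov]\label{main}
Suppose that $d\geq4$ and that (\ref{nondeg}) holds. For all sufficiently
large $|v_0|$ there are events $\Omega_{v_0}$, with $\rP(\Omega_{v_0})\to1$ as
$|v_0|\to\infty$, such that under $\rP(\,\cdot\,|\,\Omega_{v_0})$

(a) $|X(t)|\to\infty$ and $|V(t)|\to\infty$ almost surely as $t\to\infty$;

(b) as $c\to\infty$, the law of $V(c^3t)/c$ converges weakly on
$C([0,\infty),\R^d)$ to the law of the solution of (\ref{sde}) starting at the
origin.
\end{theorem}

The proof also gives a rate, $\rP(\Omega_{v_0})\geq1-C|v_0|^{-1/200}$. Here
and below $|v_0|$ is sufficiently large. The positive constants $C$ and
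$\kappa$, and those implied by $O(\cdot)$, may change from line to line. Unless
stated otherwise, they depend only on $d$, $R$, $m$ and $\mu$.

\section{The Auxiliary Process}

\subsection{A Stopping Time}

A point $r\in\R^d$ is \emph{discovered} at the time
$T(r)=\inf\{t\geq0:|X(t)-r|\leq R\}$. Let $\Pi_t=\{(r_i,f_i):T(r_i)\leq t\}$.
On $[0,t]$ the path $X$ solves (\ref{newton}) in the field generated by
$\Pi_t$, so $\Pi_t$ determines this part of the path and all $\Pi_s$ with
$s\leq t$. Let $\cF_t$ be the usual augmentation of the filtration
$\sigma(\Pi_t)$.

A scatterer is \emph{active} at time $t$ if $r_i\in B_R(X(t))$. Let $N(t)$ be
the number of active scatterers, and let
\[
u(t)=(|v_0|^3+t)^{1/3}.
\]
Denote by $\tau$ the first time $t\geq0$ at which one of the following
conditions fails:
\begin{itemize}
\item[(A)] $u(t)^{0.99}<|V(t)|<u(t)^{1.01}$;
\item[(B)] $N(t)<u(t)^{1/2}$;
\item[(C)] $|X(t)-X(s)|>3R$ for all $0\leq s\leq t-1$.
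\end{itemize}
Each condition fails on a closed set of times. Hence $\tau$ is a stopping
time, and one of the conditions fails at $\tau$ if $\tau<\infty$. We take
$\Omega_{v_0}=\{\tau=\infty\}$.

\begin{lemma}\label{key}
$\rP(\tau<\infty)\leq C|v_0|^{-1/200}$.
\end{lemma}

On $\Omega_{v_0}$ the speed tends to infinity by (A). By (C), no sequence
$X(t_k)$ with $t_k\to\infty$ can converge, so $|X(t)|\to\infty$. Thus part (a)
of Theorem~\ref{main} is a consequence of Lemma~\ref{key}. The lemma is proved
in Section~\ref{long}, and part (b) in Section~\ref{conv}.

\subsection{The Flux of New Scatterers}

Let $V=V(t)$. For $y$ in the disc $D_t=\{y\perp V:|y|<R\}$, put
\[
\nu_t(y)=y+\sqrt{R^2-|y|^2}\;V/|V| .
\]
The points $X(t)+\nu_t(y)$ form the front half of the boundary of $B_R(X(t))$.

\begin{lemma}\label{flux}
(a) For each $r$, the set $\{t\leq\tau:|X(t)-r|\leq R\}$ is an interval,
possibly empty.

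(b) Almost surely, no two scatterers are discovered at the same positive time.

(c) For each predictable function $H(t,r,f)\geq0$,
\[
\rE\!\!\sum_{0<T(r_i)\leq\tau}\!\!H(T(r_i),r_i,f_i)
=\rE\int_0^\tau\!\!\int\!\!\int_{D_t}H\big(t,X(t)+\nu_t(y),f\big)\,
|V(t)|\,dy\,d\mu(f)\,dt ,
\]
where only finite discovery times are counted.
\end{lemma}

\begin{proof}
(a) Suppose that $s<t\leq\tau$ and $X(s),X(t)\in B_R(r)$. Then $t-s\leq1$ by
(C) and continuity. By (A) and (B), on $[s,t]$ we have
$|F(X)|\leq|V(s)|^{2/3}$, and therefore $|V|\geq|V(s)|/2$ and
$|X-r|\leq2|V(s)|$. The second derivative of $|X-r|^2/2$ equals
$|V|^2+(X-r)\cdot F(X)$, which is thus positive on $[s,t]$. This proves (a).
It also shows that
\begin{equation}\label{exit}
(r-X(t))\cdot V(t)<0\quad\text{if } T(r)<t\leq\tau\text{ and }|X(t)-r|=R .
\end{equation}

(b) The Mecke formula \cite[Theorem 4.1]{LP} states that, for measurable
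$\Psi\geq0$,
\[
\rE\sum_i\Psi(r_i,f_i,\Pi)=\iint\rE\,\Psi\big(r,f,\Pi\cup\{(r,f)\}\big)\,dr\,d\mu(f).
\]
Adding $(r,f)$ to $\Pi$ does not change the path on $[0,T(r)]$. So it changes
neither $T(r)$ nor $\Pi_s$ for $s<T(r)$. Consequently, the mean number of
scatterers that share a positive discovery time with another one is the mean
volume of $\bigcup_j\{r:0<T(r)=T(r_j)<\infty\}$. This set lies in a countable
union of spheres.

(c) The same observation gives
\[
\rE\sum_{0<T(r_i)<\infty}H(T(r_i),r_i,f_i)
=\rE\iint_{0<T(r)<\infty}H(T(r),r,f)\,dr\,d\mu(f)
\]
for $H=\chi_A\,\chi_{(s,s']}(t)\,g(r,f)$ with $A\in\sigma(\Pi_s)$. By the
monotone class theorem this holds for all predictable $H\geq0$, and we apply it
to $H\chi_{\{t\leq\tau\}}$. Each $r$ with $0<T(r)=t\leq\tau$ has the form
$X(t)+\nu$, where $|\nu|=R$ and $\nu\cdot V(t)\geq0$. Conversely, by
(\ref{exit}), each such point with $\nu\cdot V(t)>0$ has $T(r)=t$. The change
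of variables $r=X(t)+\nu$ gives
$dr=R^{-1}\nu\cdot V\,dS(\nu)\,dt=|V|\,dy\,dt$, where $dS$ is the surface
measure. The points with $\nu\cdot V=0$ contribute no volume.
\end{proof}

\subsection{The Outgoing Velocity}

Let $|v|$ be large, $e=v/|v|$ and $\eps=1/|v|$. Call a vector field $G$
\emph{admissible} for $v$ if it vanishes outside $B_{2R}(0)$ and
$\|G\|_{C^2}\leq|v|^{2/3}$. In the time variable $s=|v|t$, a particle leaving
the origin with velocity $v$ in the field $G$ satisfies
\begin{equation}\label{virtual}
z''=\eps^2G(z),\qquad z(0)=0,\quad z'(0)=e .
\end{equation}
On $[0,3R]$ we have $z'=e+O(\eps^{4/3})$ and $z=se+O(\eps^{4/3})$. At $s=3R$
the particle is outside $B_{2R}(0)$ and is moving away, so it stays free. Its
final velocity $\Phi(v,G)=|v|z'(3R)$ satisfies $|\Phi(v,G)-v|\leq1$. Moreover,
for $|r|\leq R$ the function $|z-r|^2$ is convex on $[0,\infty)$, since
$|z'|^2+\eps^2(z-r)\cdot G(z)>0$. Hence $z$ never comes back to $B_R(r)$ after
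leaving it.

Let
\[
G_t(x)=\sum_{i\text{ active at }t}f_i(X(t)+x-r_i),
\]
and let $G_t^-$ be the part of this sum with $T(r_i)<t$. The field $G_t^-$ is
predictable. Suppose that $\tau>0$. By (B) and Lemma~\ref{flux}(a,b),
$N(t)\leq u(t)^{1/2}+1$ for all $t\leq\tau$. So, by (A), $G_t$ and $G_t^-$ are
admissible for $V(t)$, and they remain so if one more scatterer centered in
$B_R(0)$ is added. Define
\[
W(t)=\Phi(V(t),G_t),\qquad 0\leq t\leq\tau .
\]
Put $W(t)=W(\tau)$ for $t>\tau$, and $W\equiv v_0$ if $\tau=0$. Then
\begin{equation}\label{close}
|W(t)-V(t)|\leq1\quad\text{for }t\leq\tau .
\end{equation}

\begin{lemma}\label{jumps}
The process $W$ is right-continuous and is constant between the discoveries of
scatterers. If $(r,f)\in\Pi$ is discovered at a time $t\in(0,\tau]$, then
\[
W(t)-W(t-)=\Phi\big(V(t),G_t^-+f(X(t)+\cdot-r)\big)-\Phi\big(V(t),G_t^-\big).
\]
\end{lemma}

\begin{proof}
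Let $s<t\leq\tau$, with no scatterer discovered in $(s,t)$. Consider the
trajectory which starts at time $s$ from $(X(s),V(s))$ and feels only the
scatterers active at time $s$. Its final velocity is $W(s)$. By
Lemma~\ref{flux}(a), it coincides with $X$ on $[s,t]$. It never returns to the
scatterers it has left by time $t$, and the remaining ones make up $G_t^-$.
Therefore $W(s)=\Phi(V(t),G_t^-)$, which implies both statements.
\end{proof}

\section{Preliminaries}

\subsection{The Effect of One Scatterer}

Let $y\perp e$, $|y|<R$, and $g=f(\cdot-y-\sqrt{R^2-|y|^2}\,e)$, where $f$ is
as in Section~\ref{field}. Note that $g(se)=0$ unless $0\leq s\leq2R$. Put
\[
p(s)=\int_0^\infty t\,g((s-t)e)\,dt,\qquad
I_1=\int_\R g(se)\,ds,\qquad I_2=\int_\R Dg(se)\,p(s)\,ds,
\]
where $Dg$ is the Jacobian matrix. As $y$ and $s$ vary, the argument of $f$ in
$g(se)$ sweeps the support of $f$ with unit Jacobian. Thus (\ref{xray}) and
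(\ref{ab}) read
\begin{equation}\label{moments}
\iint I_1\otimes I_1\,dy\,d\mu(f)=a(e),\qquad \iint I_2\,dy\,d\mu(f)=b(e).
\end{equation}

\begin{lemma}\label{one}
If $G$ and $G\pm g$ are admissible for $v$, then the vectors
$J_\pm=\Phi(v,G\pm g)-\Phi(v,G)$ satisfy
\[
J_\pm=\pm\eps I_1+O(\eps^2),\qquad \tfrac12(J_++J_-)=\eps^3I_2+O(\eps^4).
\]
\end{lemma}

\begin{proof}
Let $z$ and $z_\pm$ solve (\ref{virtual}) with the fields $G$ and $G\pm g$. On
$[0,3R]$ all three are equal to $se+O(\eps)$. The differences
$\Delta_\pm=z_\pm-z$ have zero initial data, and
\[
\Delta_\pm''=\eps^2\big(G(z_\pm)-G(z)\big)\pm\eps^2g(z_\pm)
=\pm\eps^2g(se)+O(\eps|\Delta_\pm|+\eps^3),
\]
since $\|G\|_{C^2}\leq1/\eps$. By Gronwall's inequality,
$\Delta_\pm=O(\eps^2)$, so the last error term is $O(\eps^3)$. Integrating
once, we get the formula for $J_\pm=\eps^{-1}\Delta_\pm'(3R)$. Integrating
twice, we get $\Delta_\pm=\pm\eps^2p+O(\eps^3)$.

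Let $\Sigma=\Delta_++\Delta_-$. By Taylor's formula,
\begin{align*}
G(z_+)+G(z_-)-2G(z)&=O(\eps^{-1}|\Sigma|+\eps^3),\\
g(z_+)-g(z_-)&=2\eps^2Dg(se)\,p(s)+O(\eps^3).
\end{align*}
Therefore $\Sigma''=2\eps^4Dg(se)p(s)+O(\eps|\Sigma|+\eps^5)$. As before,
$\Sigma=O(\eps^4)$, and then $\Sigma'(3R)=2\eps^4I_2+O(\eps^5)$.
\end{proof}

\subsection{The Jumps of $W(t)$}

The main terms in Lemma~\ref{one} do not involve $G$. For this reason the
jumps of $W$ can be described in terms of $W$ alone, although $W$ is not a
Markov process.

\begin{lemma}\label{kernel}
On $(0,\tau]$ the jumps of $W$ have a compensator $K_t(d\xi)\,dt$ with the
following properties, where $w=W(t-)$. The measure $K_t$ has mass at most
$C|w|$, it is supported in $\{|\xi|\leq C/|w|\}$, and
\begin{align*}
\beta_t&:=\int\xi\,K_t(d\xi)=b(w)+O(|w|^{-3}),\\
\alpha_t&:=\int\xi\otimes\xi\,K_t(d\xi)=a(w)+O(|w|^{-2}).
\end{align*}
\end{lemma}

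\begin{proof}
Take $v=V(t)$ and $G=G_t^-$. By Lemmas~\ref{flux}(c) and \ref{jumps}, we can
let $K_t$ be the image of $|v|\,dy\,d\mu(f)$ under $(y,f)\mapsto J_+$. By the
symmetry of $\mu$, the integral of $J_+$ equals that of $(J_++J_-)/2$.
Lemma~\ref{one} and (\ref{moments}) now give all the statements with $v$ in
place of $w$. Finally, $|v-w|\leq1$, $\nabla b(v)=O(|v|^{-3})$ and
$\nabla a(v)=O(|v|^{-2})$.
\end{proof}

We say that a process $Z$ has \emph{drift} $\mathcal D_t$ if
$Z(t\wedge\tau)-\int_0^{t\wedge\tau}\mathcal D_s\,ds$ is a martingale. By (A),
$|W|$, $1/|W|$ and the jump rate have deterministic bounds on bounded time
intervals, so all the local martingales below are martingales. By
Lemma~\ref{kernel} and Taylor's formula, if $\varphi$ is smooth away from the
origin, then $\varphi(W)$ has drift
\begin{equation}\label{dynkin}
\int\big(\varphi(w+\xi)-\varphi(w)\big)K_t(d\xi)
=L\varphi(w)+O\Big(\sum_{k=1}^3|w|^{k-4}\sup_{B_1(w)}|\nabla^k\varphi|\Big).
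\end{equation}
For a fixed $\varphi$ that is homogeneous of degree $p$, the error is
$O(|w|^{p-4})$.

\subsection{Behavior of $W(t)$ on a Time Interval Shorter than $|W|^3$}

By the homogeneity and positivity of $a$, we can fix $0<\eta<1/4$ such that
\begin{equation}\label{eta}
\|a(w)^{-1/2}a(v)a(w)^{-1/2}-I\|\leq1/20\quad\text{whenever }|v-w|\leq\eta|w|.
\end{equation}
Let $\zeta(s)=\inf\{t\geq s:|W(t)-W(s)|>\eta|W(s)|\}$. The next lemma says
that over a time $h\ll|w|^3$ a particle with velocity $w$ hardly turns, while
its position spreads over a distance of order $h^{3/2}|w|^{-1/2}$.

\begin{lemma}\label{short}
Let $s\geq0$, $h\geq1$, $\rho>0$, $w=W(s)$ and $\zeta=\zeta(s)$. The following
estimates hold on the event $\{s<\tau,\ h\leq|w|^3\}$.

(a) $\rP(\zeta\leq s+h\,|\,\cF_s)\leq C\exp\big(-\kappa\sqrt{|w|^3/h}\,\big)$.

(b) If $x$ is $\cF_s$-measurable and $\rho^{12}h|w|\geq1$, then
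\[
\rP\Big(\zeta\wedge\tau>s+h,\ \Big|\int_s^{s+h}W(t)\,dt-x\Big|
\leq\rho\,h^{3/2}|w|^{-1/2}\,\Big|\,\cF_s\Big)\leq C\rho^3 .
\]
\end{lemma}

\begin{proof}
We condition on $\cF_s$ and stop all processes at
$S=\zeta\wedge\tau\wedge(s+h)$. Note that $|W(t-)-w|\leq\eta|w|$ for
$s<t\leq S$.

(a) Let $k$ be a vector of length $\sqrt{|w|/h}$, and
$Z=\exp(k\cdot(W-w))$. Since $|k\cdot\xi|\leq C$ on the support of $K_t$, the
drift of $Z$ is at most
\[
(k\cdot\beta_t+Ck\cdot\alpha_tk)Z\leq C\big(|k||w|^{-2}+|k|^2|w|^{-1}\big)Z\leq CZ/h .
\]
By Gronwall's inequality, $\rE(Z(S)\,|\,\cF_s)\leq C$. If $\zeta\leq s+h$, then
$S=\zeta$, and $Z(S)\geq\exp(\eta|k||w|/\sqrt d)$ for one of the $2d$ vectors
$k$ parallel to the coordinate axes. It remains to use Markov's inequality.

(b) Let $A=a(w)^{-1/2}$, so that $\|A\|\leq C|w|^{1/2}$. Consider the
normalized forecast of the final displacement,
\[
Y(t)=h^{-3/2}A\Big(\int_s^tW(t')\,dt'+(s+h-t)W(t)-x\Big).
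\]
It is constant between the jumps of $W$. When $W$ jumps by $\xi$, it jumps by
$qA\xi$, where $q=q(t)=h^{-3/2}(s+h-t)$, and
$|qA\xi|\leq C(h|w|)^{-1/2}$. Put
\[
\theta(t)=\rho^2+\frac65\int_t^{s+h}q(t')^2\,dt',\qquad
Z=\theta^{-3/2}\exp\Big(-\frac{|Y|^2}{2\theta}\Big).
\]
The third derivatives of $Z$ in $Y$ are $O(\rho^{-6})$. With $M=A\alpha_tA$,
Taylor's formula shows that the drift of $Z$ is
\begin{multline*}
Z\,\Big[\frac{q^2}{2\theta}\Big(\frac{18}5-\tr M\Big)
+\frac{q^2}{2\theta^2}\Big(Y\cdot MY-\frac65|Y|^2\Big)
-\frac q\theta\,Y\cdot A\beta_t\Big]\\
+O\big(\rho^{-6}\,|w|\,(h|w|)^{-3/2}\big).
\end{multline*}
The remainder is $O(1/h)$ by the assumption on $\rho$. By (\ref{eta}) and
Lemma~\ref{kernel}, $\|M-I\|\leq1/10$, so $\tr M\geq9d/10\geq18/5$. Writing
$\ell=q|Y|/\theta$, we see that the square bracket is at most
\[
-\ell^2/20+\ell\,|A\beta_t|\leq5|A\beta_t|^2\leq C|w|^{-3}\leq C/h .
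\]
Thus the drift is at most $C(Z+1)/h$. Since $\theta(s)\geq2/5$, we have
$Z(s)\leq C$, and Gronwall's inequality gives $\rE(Z(S)\,|\,\cF_s)\leq C$. On
the event in (b) we have $S=s+h$, $\theta(S)=\rho^2$ and $|Y(S)|\leq C\rho$,
so $Z(S)\geq\kappa\rho^{-3}$. Markov's inequality completes the proof.
\end{proof}

\section{Long Time Behavior of $X(t)$ and $V(t)$}\label{long}

We now prove Lemma~\ref{key}. For $U=2^j|v_0|$, $j=0,1,\dots$, let
$t_U=U^3-|v_0|^3$, so that $u(t_U)=U$, and let
\[
\cE_U=\{t_U<\tau\leq t_{2U}\}.
\]
Only (B) can fail at time zero, and $N(0)$ is a Poisson variable, so
$\rP(\tau=0)\leq C\exp(-|v_0|^{1/2})$. It is therefore enough to show that
$\rP(\cE_U)\leq CU^{-1/200}$. We split $\cE_U$ according to the condition that
fails at time $\tau$.

Condition (B) is the easiest. On $\cE_U$ we have $|X(\tau)|\leq(2U)^5$ by (A).
If (B) fails at $\tau$, then one of $O(U^{5d})$ fixed balls
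$B_{R+\sqrt d}(k)$, $k\in\mathbb Z^d$, contains at least $U^{1/2}$ Poisson
points. This has probability at most $CU^{5d}\exp(-U^{1/2})$. Conditions (A)
and (C) are treated in the next two subsections.

\subsection{Growth of the Speed}

\begin{lemma}\label{speed}
For each $t\geq0$ and each stopping time $S\leq t$,
\[
\rE|W(S)|^3\leq Cu(t)^3,\qquad
\rE\big(|W(t)|^{-1/2}\chi_{\{\tau>t\}}\big)\leq Cu(t)^{-1/2}.
\]
Moreover, $|W|^{-1/2}$ is a supermartingale.
\end{lemma}

\begin{proof}
By (\ref{powers}) and (\ref{dynkin}), the drift of $|W|^3$ is bounded, which
gives the first inequality. Since $d\geq4$, the drift of $|W|^{-1/2}$ is
\[
-\frac{\sigma^2}{4}\Big(d-\frac72\Big)|W|^{-7/2}+O(|W|^{-9/2})
\leq-\kappa|W|^{-7/2},
\]
so this process is a supermartingale. Denote the second expectation in the
lemma by $\gamma(t)$. For $s<t$, by Jensen's inequality,
\[
\gamma(t)\leq\rE\big(|W(t)|^{-1/2}\chi_{\{\tau>s\}}\big)
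\leq\gamma(s)-\kappa\int_s^t\gamma(t')^7\,dt' .
\]
As long as $\gamma>0$, the function $\gamma^{-6}$ is thus non-decreasing, with
derivative at least $6\kappa$ almost everywhere. Hence
$\gamma(t)^{-6}\geq(|v_0|-1)^3+6\kappa t$.
\end{proof}

Suppose that $\cE_U$ occurs and (A) fails at $\tau$. Since
$W(t_{2U})=W(\tau)$, (\ref{close}) shows that $|W(t_{2U})|$ is either at least
$U^{1.01}/2$ or at most $3U^{0.99}$. By Lemma~\ref{speed},
\begin{gather*}
\rP\big(|W(t_{2U})|\geq U^{1.01}/2\big)\leq CU^{-0.03},\\
\rP\big(\tau>t_U,\ |W(t_{2U})|\leq3U^{0.99}\big)
\leq CU^{0.495}\gamma(t_U)\leq CU^{-1/200},
\end{gather*}
where the second line uses the supermartingale property between $t_U$ and
$t_{2U}$.

\subsection{Probability of a Return}

A quick return requires the particle to turn, which is unlikely by
Lemma~\ref{short}(a). A late return requires it to hit a target that was fixed
long before, which is unlikely by Lemma~\ref{short}(b). The union bound over
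the targets succeeds because a return involves two time parameters, while the
exponent in Lemma~\ref{short}(b) is three.

\begin{lemma}\label{return}
$\rP\big(\cE_U\cap\{\text{\rm (C) fails at }\tau\}\big)\leq CU^{-3/200}$.
\end{lemma}

\begin{proof}
Let
\[
n=\lfloor U^{1/100}\rfloor,\qquad h=U^3n^{-4},\qquad\delta=U^3n^{-24}.
\]
The multiples of $\delta$ in $[0,t_{2U}]$ will be called grid points. There
are $O(n^{24})$ of them, and $h$ is a multiple of $\delta$. Call a grid point
$t_0$ \emph{recent} if $t_0\geq t_U-3h$. In that case
$U/2\leq u(t_0)\leq2U$, so that
\begin{equation}\label{range}
\kappa U/n\leq|W(t_0)|\leq CUn\quad\text{on }\{t_0<\tau\},
\end{equation}
and in particular $|W(t_0)|^3/h\geq\kappa n$. Let $\mathcal T$ be the event
that $t_0<\tau$ and $\zeta(t_0)\leq t_0+3h$ for some recent grid point $t_0$.
By Lemma~\ref{short}(a), $\rP(\mathcal T)\leq Cn^{24}e^{-\kappa\sqrt n}$.

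Suppose that $\cE_U\setminus\mathcal T$ occurs and that
$|X(\tau)-X(s)|\leq3R$ for some $s\leq\tau-1$. Let $s_0$ be the last grid
point not exceeding $s$.

We claim that $\tau-s>2h$. Otherwise $\tau\leq s_0+3h$, so $s_0$ is recent and
$\zeta(s_0)>\tau$. By (\ref{close}), the component of $V$ along $W(s_0)$ is
then at least $|W(s_0)|/2$ throughout $[s,\tau]$. This gives
$|X(\tau)-X(s)|\geq|W(s_0)|/2>3R$, a contradiction.

Let $t_1$ be the last grid point strictly before $\tau$, and $t_0=t_1-h$. Then
$t_0\geq\tau-2h>s_0$, so $t_0$ is a recent grid point, and
$\zeta(t_0)\wedge\tau>t_0+h$. Since $|V|\leq CUn$ on $[0,\tau]$, we have
$|X(t_1)-X(s_0)|\leq3R+CUn\delta$. By (\ref{close}),
\[
\Big|\int_{t_0}^{t_0+h}W(t)\,dt-\big(X(s_0)-X(t_0)\big)\Big|
\leq3R+CUn\delta+h\leq CU^4n^{-23}.
\]
On the other hand, $h^{3/2}|W(t_0)|^{-1/2}\geq\kappa U^4n^{-13/2}$ by
(\ref{range}). Thus, for some pair of grid points $s_0\leq t_0$ with $t_0$
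recent, the event in Lemma~\ref{short}(b) occurs with starting time $t_0$ and
\[
x=X(s_0)-X(t_0),\qquad\rho=Cn^{-33/2}.
\]
For each fixed pair the vector $x$ is $\cF_{t_0}$-measurable, and
$\rho^{12}h|W(t_0)|\geq\kappa U^4n^{-203}\geq1$ on $\{t_0<\tau\}$, so the
lemma applies. There are $O(n^{48})$ pairs. The probability in question is
therefore at most $\rP(\mathcal T)+Cn^{48}\rho^3\leq Cn^{-3/2}$.
\end{proof}

All three conditions have been accounted for, and Lemma~\ref{key} is proved.

\section{The Convergence in Distribution}\label{conv}

It remains to prove Theorem~\ref{main}(b). Fix $v_0$ so large that
$\rP(\Omega_{v_0})\geq1/2$, and let $\rQ=\rP(\,\cdot\,|\,\Omega_{v_0})$. Then
$\rQ\leq2\rP$. For $c\geq|v_0|$, put $W_c(t)=W(c^3t)/c$. On $\Omega_{v_0}$
this process is within $1/c$ of $V(c^3t)/c$. Since the limit is continuous, it
suffices to prove the convergence of $W_c$ under $\rQ$ in the Skorokhod space.

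\medskip\noindent\emph{Tightness.}
By Aldous's criterion \cite[Theorem 16.10]{Bi}, a family $Z_c$ is tight if two
conditions hold for each $t$: the variables $\sup_{[0,t]}|Z_c|$ are tight, and
$Z_c(S+\delta)-Z_c(S)\to0$ in probability as $\delta\to0$, uniformly in $c$
and in stopping times $S\leq t$. We take $Z_c=|W_c|^2W_c$. By
Lemma~\ref{speed}, $\rE|W_c(S)|^3\leq C(1+t)$ for all such $S$, which gives
the first condition. By (\ref{dynkin}), the drift of $Z_c$ is bounded
uniformly in $c$. By Lemma~\ref{kernel}, the predictable quadratic variation
of its martingale part grows at a rate of at most $C|W_c|^3$. So, for
$\delta\leq1$,
\[
\rE|Z_c(S+\delta)-Z_c(S)|^2\leq C(1+t)\delta .
\]
Since $v\mapsto|v|^2v$ is a homeomorphism of $\R^d$, the family $W_c$ is tight
under $\rP$, and hence under $\rQ$.

Let $\widetilde V$ be a limit in distribution of $W_c$ under $\rQ$ along a
sequence $c\to\infty$. It starts at the origin, and it is continuous because
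the jumps of $W_c$ are $O(1/c)$. By Lemma~\ref{speed},
$\rE_\rQ|W_c(s)|^{-1/2}\leq Cs^{-1/6}$. Therefore $\widetilde V(s)\neq0$
almost surely for each $s>0$.

\medskip\noindent\emph{Identification of the limit.}
Fix $\varphi\in C_c^\infty(\R^d\setminus\{0\})$ and $0<s<t$. Let $\Psi$ be a
bounded continuous function of the values of a path at finitely many times in
$[0,s]$. By (\ref{dynkin}), $\varphi(W/c)$ has drift
$c^{-3}(L\varphi)(W/c)+O(c^{-4})$, with a constant depending on $\varphi$.
Hence, as $c\to\infty$,
\[
\rE\Big[\chi_{\{\tau>c^3s\}}\Psi(W_c)\Big(\varphi(W_c(t))-\varphi(W_c(s))
-\int_s^{t\wedge(\tau/c^3)}L\varphi(W_c(t'))\,dt'\Big)\Big]\to0 .
\]
The expression in square brackets is bounded uniformly in $c$, and
$\rP(c^3s<\tau<\infty)\to0$. So we may replace $\{\tau>c^3s\}$ by
$\{\tau=\infty\}$, and in the limit we obtain
\[
\rE\Big[\Psi(\widetilde V)\Big(\varphi(\widetilde V(t))-\varphi(\widetilde V(s))
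-\int_s^tL\varphi(\widetilde V(t'))\,dt'\Big)\Big]=0 .
\]
Thus, for each $s>0$, the process $\widetilde V(s+\cdot)$ starts away from the
origin and solves the martingale problem for $L$ on $\R^d\setminus\{0\}$. The
coefficients are smooth there and $a$ is positive definite, so the initial
distribution determines the law of such a process up to its exit from any
annulus $\{1/k<|v|<k\}$ \cite[Section 10.1]{SV}. The solutions of (\ref{sde})
reach neither zero nor infinity. Therefore $\widetilde V(s+\cdot)$ has the law
of the solution of (\ref{sde}) with initial value distributed as
$\widetilde V(s)$.

Now let $s\downarrow0$. Since $\widetilde V(s)\to0$, these laws converge to
the law of the solution starting at the origin. Since $\widetilde V$ is
continuous, they also converge to the law of $\widetilde V$. This identifies
every limit point and proves Theorem~\ref{main}. \qed

\section{Appendix}

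For completeness, we verify the properties of (\ref{sde}) that were used to
formulate the theorem. In polar coordinates, with $\varrho=|v|$,
\[
L=\frac{\sigma^2}{2\varrho}\Big(\partial_\varrho^2+\frac{d-2}{\varrho}\,
\partial_\varrho\Big)+\frac{\lambda^2}{2\varrho^3}\,\Delta_{S^{d-1}} .
\]
Let $\varrho(t)=|\overline V(t)|$. By It\^o's formula,
$4\varrho^3/(9\sigma^2)$ is a squared Bessel process of dimension $2d/3>2$.
Such a process does not explode, is positive at all positive times, and
depends continuously in law on its starting point in $[0,\infty)$
\cite[Chapter XI]{RY}. The form of $L$ also shows that
\[
\overline V(t)=\varrho(t)\,\Theta\Big(\lambda^2\int_0^t\varrho(t')^{-3}\,dt'\Big),
\]
where $\Theta$ is a Brownian motion on the sphere, independent of $\varrho$.

Let $\varrho_0$ be the radial process starting at zero, and fix $s>0$. By
scaling, the integrals of $\varrho_0^{-3}$ over $[2^{-k-1}s,2^{-k}s]$ are
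positive and identically distributed. Hence they tend to zero with probability
zero, and $\int_0^s\varrho_0^{-3}\,dt=\infty$ almost surely. It follows that
the argument of $\Theta$ at time $s$ tends to infinity in probability as
$\overline V(0)\to0$. So $\overline V(s)$ converges in distribution to
$\varrho_0(s)$ times an independent uniform unit vector. By the Markov property
and the continuous dependence of solutions on a non-zero initial value, the
process $\overline V(\max(s,\cdot))$ converges in distribution. It differs
from $\overline V$ by at most $2\sup_{[0,s]}\varrho$, which is small in
probability when $s$ and $\varrho(0)$ are small. Thus the laws of
$\overline V$ are Cauchy in the Prokhorov metric as $\overline V(0)\to0$, and
they converge.

\end{document}
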